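# X Channels with Confidential Messages and Delayed Channel Knowledge: The Secure Degrees of Freedom Region

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two separate transmitters send confidential messages to two receivers over a fast fading Gaussian channel. Every terminal has $M$ antennas, and the transmitters learn each channel gain only after it has changed. We determine the four-dimensional secure degrees of freedom region of this network, for arbitrary codes. The inner bound combines random binning with artificial noise that is aligned after it has been received. The outer bound separates each input into a part that a receiver decodes and a part that saturates it, and then compares the parts decoded by the two receivers. Per antenna, the sum secure degrees of freedom are $3/7$ for the wiretap channel with a helper, $6/13$ for the multiple access wiretap channel, and $2/3$ for the interference and X channels. For the single-antenna interference channel, this equals the value obtained with perfectly known gains.

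## I. Introduction

A wireless receiver overhears signals meant for other users. Wyner [1] and Csiszár and Körner [2] showed that coding can keep such signals confidential without a shared key. Liu, Marić, Spasojević and Yates [3] treated two links whose receivers eavesdrop on each other. One of their central ideas is that a transmitter can protect a message it does not know by sending *artificial noise*. Random binning then removes the remaining leakage. Tekin and Yener [4] proposed the same kind of signalling as cooperative jamming.

At high power the benefit is measured in secure degrees of freedom (SDoF). For fixed, known gains, Xie and Ulukus [5] found the SDoF of the basic one-hop networks by aligning the artificial noise. X networks with instantaneous channel knowledge were treated in [6]. Maddah-Ali and Tse [7] showed that completely outdated channel knowledge is also useful. Its value for secrecy was determined for one multi-antenna transmitter in [8], [9], and for the X channel with additional output feedback in [10].

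Less is known when the transmitters are separate and have no output feedback, since neither can reconstruct what a receiver has overheard. Lashgari and Avestimehr [11] obtained $1/3$ SDoF for the single-antenna wiretap channel with a helper. They proved this optimal among linear codes when the eavesdropper's gains are never learned. Lower bounds were given for multi-antenna X channels in [12] and for interference channels with many users in [13]. To our knowledge, the exact SDoF with delayed knowledge of all gains were open even for one message, one helper and single antennas.

Here we apply the artificial noise and binning method of [3] to this problem and prove a matching converse, with a message from each transmitter to each receiver. For single antennas the sum SDoF are as follows.

| Network | Known gains [5], [6] | Delayed knowledge (this paper) |
|---|---|---|
| Wiretap channel with a helper | $1/2$ | $3/7$ |
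| Multiple access wiretap channel | $2/3$ | $6/13$ |
| Interference channel | $2/3$ | $2/3$ |
| Broadcast channel with a helper | $1$ | $2/3$ |
| X channel | $1$ | $2/3$ |

Several other earlier ideas enter the proofs. Overheard noise is used as a key in [8], [11]. Our three-slot delivery block comes from the non-secure scheme of [14], and our last scheme uses power vectors as in [15]. The converse develops the rank ratio argument that Lashgari, Avestimehr and Suh [16] gave for linear codes without secrecy. To handle arbitrary codes we use a collision estimate of the kind found in aligned image bounds [17] and in projection theorems for fractal measures [18].

Sec. II defines the model and Sec. III states the results. The outer and inner bounds are proved in Secs. IV and V, and Sec. VI concludes.

## II. Definitions and Notations

### A. Notations

Logarithms are binary, and $\bar\imath=3-i$. For a complex vector $x$, $\lfloor x\rfloor$ rounds down all real and imaginary parts. A signal without a time index denotes the whole sequence. The letter $c$ denotes constants that depend only on $M$ and the fading law.

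### B. The X Channel with Confidential Messages

At time $t$, receiver $j\in\{1,2\}$ observes
$$Y_j(t)=G_{j1}(t)X_1(t)+G_{j2}(t)X_2(t)+N_j(t)\in\mathbb C^M .$$
The noise entries are i.i.d. $\mathcal{CN}(0,1)$. The entries of the $M\times M$ gain matrices are i.i.d. over all indices and times, with a bounded density on $\mathbb C$ and a finite second moment. Rayleigh fading is an example. We write $G(t)$ for all gains at time $t$, and $G^t$ for those up to time $t$.

Transmitter $i$ has a uniform message $W_{ji}$ of rate $R_{ji}$ for receiver $j$. Let $\Theta_i$ consist of $W_{1i}$, $W_{2i}$ and the transmitter's private randomness. Messages, private randomness, gains and noise are mutually independent. The input $X_i(t)$ is any function of $(\Theta_i,G^{t-1})$, subject to $\sum_{t=1}^n \mathsf E\|X_i(t)\|^2\le nP$. Both receivers know $G=G^n$.

Put $W=(W_{11},W_{12})$ and $\tilde W=(W_{21},W_{22})$. A rate quadruple is *achievable* if some sequence of codes has vanishing error probabilities and
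$$I(W;Y_2|G)=o(n),\qquad I(\tilde W;Y_1|G)=o(n).\tag{1}$$
We call this model the XC-CM. Its SDoF region $\mathcal D$ is the closure of the set of limits $d_{ji}=\lim_{P\to\infty}R_{ji}(P)/\log P$ of achievable quadruples.

## III. Main Results

### A. X Channel with Confidential Messages

Let $\mathcal R$ be the set of nonnegative quadruples such that, for all $i,j\in\{1,2\}$, the numbers $x=d_{ji}$, $y=d_{j\bar\imath}$ and $u=d_{\bar\jmath1}+d_{\bar\jmath2}$ satisfy
$$14x+11y+3u\le6,\tag{2a}$$
$$13x+13y+3u\le6,\tag{2b}$$
$$7x+5y+2u\le3,\tag{2c}$$
$$2x+2y+u\le1.\tag{2d}$$

**Theorem 1** [outer bound for XC-CM]. $\mathcal D\subseteq M\mathcal R$.

*Proof:* See Sec. IV.

**Theorem 2** [inner bound for XC-CM]. $M\mathcal R\subseteq\mathcal D$.

*Proof:* See Sec. V.

**Corollary 1.** The SDoF region is $M\mathcal R$, and the sum SDoF equal $2M/3$.

*Proof:* Add (2d) for $j=1,2$. Equality holds at the point of $\mathcal R$ with $d_{11}=d_{22}=1/3$ and $d_{12}=d_{21}=0$. ∎

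### B. Special Cases

Setting rates to zero gives the following regions. They are stated for $M=1$ and scale with $M$.

**Example 1** [interference channel]. With $d_1=d_{11}$ and $d_2=d_{22}$, the region is
$$7d_1+2d_2\le3,\qquad 2d_1+7d_2\le3 .$$
Its nonzero corners are $(3/7,0)$, $(1/3,1/3)$ and $(0,3/7)$. The first corner gives the SDoF of the wiretap channel with a helper.

**Example 2** [broadcast channel with a helper]. With $d_1=d_{11}$ and $d_2=d_{21}$, the region is the same as in Example 1.

**Example 3** [multiple access wiretap channel]. With $d_1=d_{11}$ and $d_2=d_{12}$, the region is
$$14d_1+11d_2\le6,\qquad 11d_1+14d_2\le6,\qquad d_1+d_2\le 6/13 .$$

**Remark 1.** If the transmitters never learn the gains, the receivers are statistically equivalent and no positive secrecy rate is possible. All of $\mathcal D$ is therefore due to the delayed knowledge.

## IV. Outer Bound

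We prove (2) for $i=j=1$. The other cases follow by relabelling.

Fix $P\ge4$ and a sequence of reliable codes satisfying (1). In this section all information quantities are conditioned on $G$ unless stated otherwise. Write $f\lesssim g$ if $f\le g+cn\log\log P+o(n)$, and $f\approx g$ if this holds in both directions. Write $S\preceq S'$ if $H(S|S')\lesssim0$.

### A. Discretization and Truncation

A *causal input* is a sequence of pairs $U(t)=(U_1(t),U_2(t))$ of Gaussian integer $M$-vectors with two properties. Each $U(t)$ is a function of $(\Theta_1,\Theta_2,G^{t-1})$, and the unconditional entropies satisfy $\sum_tH(U(t))\le cn\log P$. Its two *outputs* are
$$Y_U=\lfloor G_{11}U_1+G_{12}U_2\rfloor,\qquad Z_U=\lfloor G_{21}U_1+G_{22}U_2\rfloor,$$
evaluated at each time.

A Gaussian integer $m$-vector with second moment $Q$ has entropy at most $m\log(1+Q)+c$. Hence $\bar X=(\lfloor X_1\rfloor,\lfloor X_2\rfloor)$ is a causal input. Put $Y=Y_{\bar X}$ and $Z=Z_{\bar X}$.

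The difference $Y_1(t)-Y(t)$ has second moment at most $c$. Therefore $H(Y|Y_1)\le cn$ and
$$I(\Theta_1,\Theta_2;Y_1|Y)\le h(Y_1-Y)-h(N_1)\le cn .$$
The same holds for $Z$ and $Y_2$. Fano's inequality, (1) and the power constraint now give
$$W\preceq Y,\quad \tilde W\preceq Z,\quad I(W;Z)\approx0,\quad I(\tilde W;Y)\approx0,\quad H(Y)\lesssim nM\log P.\tag{3}$$

Let $V$ be either output of a causal input $U$. Then
$$U_1\preceq(V,U_2),\qquad U_2\preceq(V,U_1).\tag{4}$$
Indeed, given $V(t)$ and $U_2(t)$, there are at most $c(1+\|G_{j1}(t)^{-1}\|)^{2M}$ possibilities for $U_1(t)$. The logarithm of this number has finite mean. To see this, note that each row of the inverse has norm $1/\rho$, where $\rho$ is the distance of a column from the span of the others. The bounded density gives $\Pr(\rho\le\epsilon)\le c\epsilon^2$.

The next lemma chooses a level at each time. Above this level a receiver decodes both inputs. The part of either output below the level has no more entropy than that receiver has observed.

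**Lemma 1.** Let $U$ be a causal input, $V$ one of its outputs, and $S$ a possibly empty set of messages. There are integer levels $L(t)\ge0$, each a function of $(\Theta_1,\Theta_2,G^{t-1})$, such that $U'(t)=\lfloor2^{-L(t)}U(t)\rfloor$ is a causal input and

1. $H(L)\lesssim0$;
2. $U'\preceq(V,S)$;
3. $Y_{U'}\preceq Y_U$ and $Z_{U'}\preceq Z_U$;
4. $H(Y_U|Y_{U'})\lesssim H(V|S)$ and $H(Z_U|Z_{U'})\lesssim H(V|S)$.

*Proof:* See the Appendix.

We apply the lemma three times:

- $(U,V,S)=(\bar X,Z,\tilde W)$ gives a truncated input $A$;
- $(U,V,S)=(\bar X,Y,W)$ gives $B$;
- $(U,V,S)=(B,Z_B,\emptyset)$ gives $C$.

As in the genie-aided bound of [3], the first two applications give a receiver its own messages, which it decodes in any case. By (3),
$$A\preceq Z,\qquad B\preceq Y,\qquad C\preceq Z_B,\qquad Y_A\preceq Y,\qquad Z_B\preceq Z.\tag{5}$$

From now on we also condition on the three level sequences. Their entropy is $\lesssim0$, so all relations above persist and $I(\Theta_1;\Theta_2)\lesssim0$.

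Call a discrete variable *local to $i$* if it is a function of $\Theta_i$, the gains and the levels. Thus $\bar X_i,A_i,B_i,C_i$ and $W_{ji}$ are local to $i$. Let $V$ be an output of $U\in\{\bar X,B\}$, and let $S$ be local to $i$. By (4) and $I(\Theta_1;\Theta_2)\lesssim0$,
$$H(V|S,\Theta_{\bar\imath})\approx H(U_i|S,\Theta_{\bar\imath})\approx H(U_i|S).\tag{6}$$
Define $K(V)=I(\Theta_1;V)+I(\Theta_2;V)$. Taking $S$ constant in (6) gives
$$K(V)\lesssim2H(V)-H(U).\tag{7}$$
If $S_i$ is local to $i$ and $S_i\preceq V$ for $i=1,2$, then
$$H(S_1)+H(S_2)\lesssim K(V).\tag{8}$$

### B. First Bounds: The Decoded Parts

Put
$$r=H(W),\quad r_1=H(W_{11}),\quad\tilde r=H(\tilde W),\quad a=H(Y|W),\quad b=H(Z|\tilde W),$$
and $\sigma=2a-b-\tilde r$. By (3), $H(Y)\approx r+a$ and $H(Z)\approx\tilde r+b$. Since $W\preceq Y\preceq\bar X$, we also have
$$H(\bar X)\gtrsim H(W,Z)\approx r+\tilde r+b,$$
which is the secrecy penalty of [5]. Hence (7) yields
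$$K(Y)\lesssim r+\sigma,\qquad K(Z)\lesssim\tilde r+b-r.\tag{9}$$

Secrecy, (5) and (8) give
$$r+H(Z_B)\approx H(W,Z_B)\le H(W,B)\lesssim K(Y),$$
$$\tilde r+H(Y_A)\approx H(\tilde W,Y_A)\le H(\tilde W,A)\lesssim K(Z).$$
Therefore
$$H(Z_B)\lesssim\sigma,\qquad H(Y_A)\lesssim b-r.\tag{10}$$
In the other direction, part 4 of Lemma 1 gives
$$H(Z_B)\gtrsim\tilde r+b-a,\qquad H(Y_A)\gtrsim r+a-b,\qquad H(Y_B)\gtrsim r.\tag{11}$$
Comparing (10) with (11), we obtain
$$2b+2\tilde r\lesssim3a,\tag{12}$$
$$2r+a\lesssim2b.\tag{13}$$

Next consider $C$. Part 4 of Lemma 1 gives $H(Y_B)\lesssim H(C)+H(Z_B)$. Relations (5), (7) and (8) give $H(Y_B)\le H(B)\lesssim2H(Z_B)-H(C)$. Adding these yields $2H(Y_B)\lesssim3H(Z_B)$, the entropy counterpart of the rank ratio inequality of [16]. By (10) and (11) we get $2r\lesssim3\sigma$, that is,
$$2r+3b+3\tilde r\lesssim6a.\tag{14}$$

### C. Second Bound: Noise from the Other Transmitter

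Let $S=(A_2,W_{12},W_{22})$, which is local to 2. We have $(A,\tilde W)\preceq Z$ and $H(Y|A)\lesssim b$. Thus (3) and (6) give
$$r\approx I(W;Y|A,\tilde W)\lesssim b-H(Y|S,\Theta_1)\approx b-H(\bar X_2|S).$$
Moreover, $W_{11}\preceq\bar X\preceq(Z,\bar X_2)$ and $S\preceq(Z,W_{12})$. Hence
$$r_1\approx H(W_{11}|Z,W_{12})\lesssim H(\bar X_2|Z,W_{12})\lesssim H(\bar X_2|S).$$
Adding the two estimates gives
$$r+r_1\lesssim b.\tag{15}$$

### D. Third Bound: Overlap of the Decoded Parts

We now limit what receiver 1 can learn about the signals $A_1,A_2$ decoded by receiver 2:
$$\begin{aligned}
K(Y)&\ge I(B_1,W_{11};Y)+I(A_2,B_2,W_{12};Y)\\
&\approx H(B_1,W_{11})+H(A_2,B_2,W_{12})-H(A_2|Y)\\
&\ge H(W,A_2,Z_B)-H(A_2|Y)\\
&\approx r+H(A_2,Z_B)-H(A_2|Y)\\
&\ge r+I(A_2;Y)+H(Z_B|\Theta_2)\\
&\approx r+I(A_2;Y)+H(B_1).
\end{aligned}$$
The second line uses $(B,W)\preceq Y$, and the third uses that $Z_B$ is a function of $B$. The fourth uses secrecy and $(A_2,Z_B)\preceq Z$. The last is (6).

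Add the same inequality with the transmitters exchanged. Since $H(B_1)+H(B_2)\ge H(Y_B)\gtrsim r$, (9) gives
$$I(A_1;Y)+I(A_2;Y)\lesssim2\sigma-r.$$
For each $i$,
$$H(Y_A)=I(A_i;Y_A)+H(Y_A|A_i)\lesssim I(A_i;Y)+H(A_{\bar\imath}).$$
Sum over $i$, and bound $H(A_1)+H(A_2)$ by $K(Z)$ using (8). With (9) and (11) this gives
$$2(r+a-b)\lesssim(2\sigma-r)+(\tilde r+b-r),$$
or equivalently
$$4r+\tilde r\lesssim2a+b.\tag{16}$$

### E. Outer Bound and Discussion

We eliminate $b$ in four ways.

| Combination | Result |
|---|---|
| (14) + 3·(15) | $5r+3r_1+3\tilde r\lesssim6a$ |
| (14) + 3·(16) | $7r+3\tilde r\lesssim6a$ |
| (12) + 2·(15) | $2r+2r_1+2\tilde r\lesssim3a$ |
| (12) + (13) | $r+\tilde r\lesssim a$ |

By (3), $a\lesssim nM\log P-r$. Substitute this, divide by $nM\log P$, and let $n\to\infty$ and then $P\to\infty$. The four rows become (2a)–(2d) for $d/M$. This proves Theorem 1. ∎

**Remark 2.** The ratio $3/2$ between the full outputs does not suffice. For one message it gives $r+a\lesssim3b/2$ and $b\lesssim3a/2$, hence only the bound $5/9$ in place of $3/7$.

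## V. Inner Bound

### A. Linear Schemes and Random Binning

A *symbol* is a vector of $M$ independent $\mathcal{CN}(0,P/4)$ variables. In a *linear scheme*, each transmitter holds independent message symbols and artificial noise symbols. In each of $n_0$ slots it sends a linear combination of them, with matrix coefficients that depend on past gains. It divides this combination by one plus the Frobenius norm of the coefficients, so its power is at most $P/4$.

Absorb these scale factors into the gains and omit the receiver noise. After multiplication by invertible matrices, sending the pair $(s,s')$ in slot $t$ gives receivers 1 and 2 the equations
$$y_t=s+\alpha_ts',\qquad z_t=s+\beta_ts'.$$
Given the past, the matrix pair $(\alpha_t,\beta_t)$ has a density. Hence all these matrices have a joint density.

A receiver *knows* the linear forms in the span of its equations. The *noise part* of a form is obtained by setting all message symbols to zero. A scheme is *valid* if the following hold almost surely at each receiver.

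- **(V1)** It knows its own message symbols.
- **(V2)** What it knows is spanned by those symbols together with forms whose noise parts are linearly independent.

Condition (V2) is needed only when there are messages for the other receiver.

**Lemma 2.** If a valid scheme carries $k_{ji}$ message symbols from transmitter $i$ to receiver $j$, then $(Mk_{ji}/n_0)_{j,i}\in\mathcal D$.

*Proof:* We adapt the binning of [3, Theorem 2], treating each run of the scheme as one channel use. Let $\mathbf v_{ji}$ collect the symbols of message $W_{ji}$, and let $\mathbf v_{ji}^c$ collect all other message symbols. For one run, with receiver noise included, put
$$I_{ji}=I(\mathbf v_{ji};Y_j|G),\qquad J_{ji}=I(\mathbf v_{ji};Y_{\bar\jmath}|\mathbf v^c_{ji},G).$$
Each is a difference of two terms of the form $\mathsf E\log\det(I+PFF^*)$, where $\mathsf E\|F\|^2<\infty$. After division by $\log P$, such a term tends to $\mathsf E\operatorname{rank}F$ by dominated convergence. Thus (V1) gives $I_{ji}/\log P\to Mk_{ji}$, and (V2) gives $J_{ji}/\log P\to0$.

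Fix a large $P$ and a small $\epsilon>0$, and code over $\nu$ runs.

- [codebook generation] For each message with $k_{ji}>0$, draw $2^{\nu(I_{ji}-\epsilon)}$ i.i.d. codewords. Divide them into bins of size $2^{\nu(J_{ji}+\epsilon)}$.
- [encoding] The message selects a bin, and the transmitter picks a uniform codeword in that bin. Each run uses new artificial noise.
- [decoding] Each codeword is decoded separately, treating the others as noise.

*1) Error probability analysis:* Averaged over the codebooks, each codeword sees a memoryless channel with mutual information $I_{ji}$. The mean error probability therefore tends to zero.

*2) Equivocation calculation:* By the chain rule and independence, the leakage of $(W_{j1},W_{j2})$ is at most the sum of the two individual leakages, each with the other three codewords revealed. The observation $(Y_{\bar\jmath},\mathbf v_{ji}^c,G)$ is then the output of a memoryless channel with input $\mathbf v_{ji}$ and mutual information $J_{ji}$.

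Let $\Lambda$ be the information density between the transmitted codeword and this observation. Bound the leakage by the divergence of the bin's output law from the i.i.d. output law. Applying Jensen's inequality to the other codewords of the bin, as in [19], bounds the mean leakage by
$$\mathsf E\log\bigl(1+2^{\Lambda-\nu(J_{ji}+\epsilon)}\bigr)\le1+\mathsf E\bigl(\Lambda-\nu(J_{ji}+\epsilon)\bigr)^+=o(\nu).$$
The last step is the $L^1$ law of large numbers.

By Markov's inequality, both power constraints hold with probability at least $1/2$ over the codebooks. Hence some sequence of codebooks meets all requirements, at rates $(I_{ji}-J_{ji}-2\epsilon)/n_0$. ∎

### B. Artificial Noise Schemes

We write $e$ and $f$ for noise of transmitters 1 and 2, and $v$ and $w$ for message symbols for receivers 1 and 2. Put $h_t=\beta_t\alpha_t^{-1}$.

The transmitted forms and the decoding identities below are valid for matrices. Each independence or invertibility claim says that some rational function of the $\alpha_t,\beta_t$ is nonzero. Such a claim holds almost surely if it holds at one point. We therefore check these claims for generic scalar multiples of the identity, where a scheme splits into $M$ copies of its scalar version.

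Call a set of forms *keys* if each can be computed by one transmitter and their noise parts are independent modulo the noise parts of what receiver 2 knows.

**Delivery block** [14]. Suppose transmitter 1 holds $q_1,q_2$ and transmitter 2 holds $p$. In three slots, numbered locally, send
$$(q_1,p),\qquad(q_2,p),\qquad(\beta_1^{-1}q_1-\beta_2^{-1}q_2,\;0).$$
Receiver 1 knows $\alpha_1^{-1}q_1-\alpha_2^{-1}q_2$ from the first two slots. With the third it knows $q_1,q_2$ and $p$. Receiver 2 learns only $q_1+\beta_1p$ and $q_2+\beta_2p$.

Suppose the noise parts of $(q_1,q_2,p)$ are those of $(\kappa,\kappa',0)$ or $(\kappa,0,\kappa')$, for keys $\kappa,\kappa'$. Then the noise parts of receiver 2's two new equations are an invertible transformation of those of $\kappa,\kappa'$. So (V2) is preserved at receiver 2, and any other keys remain keys. The block can also be used with the transmitters exchanged.

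**Scheme 1: three symbols from one transmitter in seven slots.** Send $(e,f_1)$ and $(e+v_1,f_2)$. Receiver 1 knows $v_1+\kappa$, where $\kappa=\alpha_2f_2-\alpha_1f_1$. The forms $e+\beta_1f_1$, $e+\beta_2f_2$ and $\kappa$ are independent, so $\kappa$ is a key.

Repeat with new noise, so that receiver 1 knows $v_2+\kappa'$ for a second key $\kappa'$. Finish with a delivery block in which transmitter 2 holds $(q_1,q_2)=(\kappa,\kappa')$ and transmitter 1 holds $p=v_3$. Receiver 1 then knows $v_1,v_2,v_3$, and the scheme is valid.

**Scheme 2: three symbols for receiver 1 and one for receiver 2 in seven slots.** Let $(s_1,s_2,s_3)=(e_1,e_2,w-e_1-e_2)$. Send $(s_t,f_t)$ for $t=1,2,3$. In slot 4 send $(w,\varphi)$, where $\varphi=\sum_{t\le3}\beta_tf_t$.

Receiver 2 has $z_1+z_2+z_3=w+\varphi$ and $z_4=w+\beta_4\varphi$. It therefore knows $w$, and its knowledge is spanned by $w,z_1,z_2,z_3$. The last three forms have independent noise parts.

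Receiver 1 knows
$$\kappa=y_4-\alpha_4\sum_{t\le3}h_ty_t=\sum_{t\le3}(I-\alpha_4h_t)s_t,$$
$$\kappa'=\sum_{t\le3}(I-\alpha_4h_t)y_t-\kappa=\sum_{t\le3}(I-\alpha_4h_t)\alpha_tf_t .$$
These can be computed by transmitters 1 and 2, respectively.

Set $w=0$, so that $s_1+s_2+s_3=0$ is the only relation among the $s_t$. Modulo $z_1,z_2,z_3$,
$$\kappa\equiv-\alpha_4\sum_{t\le3}h_ts_t,\qquad\kappa'\equiv-\sum_{t\le3}h_t^{-1}s_t .$$
For distinct nonzero scalars $h_t$, the vectors $(1)_t$, $(h_t)_t$ and $(h_t^{-1})_t$ are independent. Thus $\kappa,\kappa'$ are keys. The noise parts of $y_1,y_2,y_3,\kappa$ are also independent, which gives (V2) at receiver 1.

Finish with a delivery block for $(q_1,q_2,p)=(v_1+\kappa,\,v_2,\,v_3+\kappa')$. It adds exactly $v_1,v_2,v_3$ to the knowledge of receiver 1, so the scheme is valid. Since each transmitter holds one key, either one can supply two of the three symbols. Exchanging the transmitters throughout moves $w$ to transmitter 2.

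**Scheme 3: six symbols for receiver 1 in thirteen slots.** Send noise $(e_t,f_t)$ for $t=1,\dots,6$, subject to
$$e_1+e_2+e_3=0,\qquad f_4+f_5+f_6=0 .$$
Each transmitter thus uses five independent noise symbols. Receiver 2 knows
$$\varphi=\sum_{t=1}^3\beta_tf_t,\qquad\psi=\sum_{t=4}^6\beta_t^{-1}e_t .$$
In slot 7 send $(\psi,\varphi)$, which tells receiver 2 nothing new. Receiver 1 knows
$$\kappa_1=\sum_{t=4}^6\alpha_t^{-1}e_t,\qquad\kappa_2=y_7-\alpha_7\sum_{t=1}^3h_ty_t=\psi-\alpha_7\sum_{t=1}^3h_te_t,$$
$$\kappa_1'=\sum_{t=1}^3\alpha_tf_t,\qquad\kappa_2'=y_7-\sum_{t=4}^6\beta_t^{-1}y_t=\alpha_7\varphi-\sum_{t=4}^6\beta_t^{-1}\alpha_tf_t .$$
Transmitter 1 can compute $\kappa_1,\kappa_2$, and transmitter 2 can compute $\kappa_1',\kappa_2'$.

Modulo $z_1,\dots,z_6$ we may eliminate $f_1,f_2,f_3$ and $e_4,e_5,e_6$. In the scalar case, $\kappa_2,\kappa_1',\kappa_1,\kappa_2'$ then become nonzero multiples of
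$$\sum_{t=1}^3h_te_t,\qquad\sum_{t=1}^3h_t^{-1}e_t,\qquad\sum_{t=4}^6h_tf_t,\qquad\sum_{t=4}^6h_t^{-1}f_t .$$
These are independent by the argument of Scheme 2, so we have four keys. Use two delivery blocks as in Scheme 2, one for each pair $(\kappa_m,\kappa_m')$. They carry four symbols from one transmitter and two from the other.

**Scheme 4: one symbol for each receiver, from the same transmitter, in three slots.** With $\gamma=\alpha_2\alpha_1^{-1}$ and $\delta=\beta_2\beta_1^{-1}$, send
$$(e,f),\qquad(v+w,f),\qquad(\delta^{-1}v+\gamma^{-1}w-e,\;0).$$
Then
$$\gamma(y_1+y_3)-y_2=(\gamma\delta^{-1}-I)v,\qquad\delta(z_1+z_3)-z_2=(\delta\gamma^{-1}-I)w .$$
Each receiver's knowledge is spanned by its own symbol and its first two equations. These two equations have independent noise parts, so the scheme is valid.

**Scheme 5: messages for the two receivers from different transmitters.** Send independent noise $(e_t,f_t)$ for $t=1,\dots,k$. Then run rounds $m=1,\dots,k-1$, each consisting of the two slots
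$$(p_{m-1},w_m),\qquad(v_m,q_m).$$
Let $\alpha_m'$ be receiver 1's coefficient in the first slot of round $m$, and $\beta_m'$ receiver 2's coefficient in the second. Start from $v_0=w_1=0$ and $\lambda_{0,t}=I$, and define
$$\lambda_{m,t}=\beta_m'\lambda_{m-1,t}h_t^{-1},\qquad p_m=v_m+\sum_{t\le k}\lambda_{m,t}e_t,\qquad q_m=\alpha_m'w_m-\sum_{t\le k}\lambda_{m-1,t}\alpha_tf_t .$$
Every transmitted form uses only earlier gains. Direct substitution gives
$$p_{m-1}+\alpha_m'w_m=q_m+v_{m-1}+\sum_{t\le k}\lambda_{m-1,t}y_t,\tag{17}$$
$$v_m+\beta_m'q_m=p_m+\beta_m'\alpha_m'w_m-\sum_{t\le k}\lambda_{m,t}z_t.\tag{18}$$

Receiver 1 observes the left side of (17). If it knows $v_{m-1}$, it knows $q_m$, and the second slot then gives $v_m$. Receiver 2 observes the left side of (18). If it knows $w_m$, it knows $p_m$, and the next round then gives $w_{m+1}$. Induction proves (V1).

Apart from its messages, receiver 1's knowledge is spanned by $y_1,\dots,y_k$ and $q_1,\dots,q_{k-1}$. Receiver 2's is spanned by $z_1,\dots,z_k$ and $p_0,\dots,p_{k-1}$.

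In the scalar case, $(\lambda_{m,t})_t$ is a nonzero multiple of $(h_t^{-m})_t$. For $0\le m\le k-1$ these vectors are independent, by the Vandermonde determinant. So the noise parts of the $q_m$ are independent forms in $f$ alone, and those of the $p_m$ are independent forms in $e$ alone. Every nonzero combination of the $y_t$, or of the $z_t$, involves both $e$ and $f$. This proves (V2).

The scheme carries $k-1$ and $k-2$ symbols in $3k-2$ slots. Both ratios tend to $1/3$.

### C. Time-Sharing

Take a nonzero point of $\mathcal R$, and put $(x,y,u)=(d_{11},d_{12},d_{21}+d_{22})$. After exchanging the receivers if necessary, $u\le x+y$.

By Lemma 2, the schemes achieve $M$ times each of the triples
$$\pi_1=\tfrac17(3,0,0),\quad\pi_2=\tfrac17(2,1,1),\quad\pi_3=\tfrac1{13}(4,2,0),\quad\pi_4=\tfrac13(1,0,1).$$
They also achieve the mirror images $\pi_m'$, in which $x$ and $y$ are exchanged. In each case the messages for receiver 2 may come from either transmitter. For $\pi_4$ and $\pi_4'$ this uses Schemes 4 and 5. Time-sharing therefore allows any split of $u$ between the transmitters.

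The map $(x,y,u)\mapsto(x,u)/(x+y)$ sends $\pi_1,\dots,\pi_4$ to $(1,0)$, $(\frac23,\frac13)$, $(\frac23,0)$ and $(1,1)$. The following polygons and their mirror images cover the unit square.

| Vertices | Inequality that is tight at all of them |
|---|---|
| $\pi_1,\pi_2,\pi_3$ | (2a) |
| $\pi_2,\pi_3,\pi_3',\pi_2'$ | (2b) |
| $\pi_1,\pi_2,\pi_4$ | (2c) |
| $\pi_2,\pi_4,\pi_4',\pi_2'$ | (2d) |

Hence $(x,y,u)$ is a nonnegative combination of the vertices of one polygon. The corresponding inequality, or its mirror image, shows that the weights sum to at most one. Time-sharing with these weights proves Theorem 2. ∎

## VI. Conclusion

We have determined the SDoF region of the two-by-two X channel with confidential messages and delayed channel knowledge, when all terminals have the same number of antennas. Five linear artificial noise schemes, combined with random binning and time-sharing, are optimal among all codes. The result also settles the interference, helper, broadcast and multiple access networks contained in this channel. Unequal antenna numbers and networks with more than two transmitters are not covered.

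## Appendix

In this appendix all conditioning is written explicitly. We first treat one channel use.

**Lemma 3.** Let $U$ be a Gaussian integer $2M$-vector of finite entropy. Let $F$ be an independent $M\times2M$ matrix with i.i.d. entries from the fading law, and let $V=\lfloor FU\rfloor$. There is an integer $L=L(U)\ge0$ with $2M\,\mathsf EL\le H(U)$ such that $U'=\lfloor2^{-L}U\rfloor$ satisfies
$$H(V|F)\ge H(U'|L)+2M\,\mathsf EL-2\log(1+H(U))-c .$$

*Proof:* Let $\mu$ be the law of $U$ on $\mathbb Z^{4M}$, equipped with the maximum norm. Let $Q_\ell(x)$ be the dyadic cube of side $2^\ell$ containing $x$. Let $Q^+_\ell(x)$ be the union of the $3^{4M}$ cubes equal or adjacent to it. For $x$ in the support of $\mu$, define
$$m(x)=\max_{\ell\ge0}2^{-2M\ell}\mu(Q_\ell(x)),\qquad s(x)=-\log m(x),$$
and let $L(x)$ be the least maximizer.

We have $2ML(x)\le s(x)\le-\log\mu(x)$. Hence $2M\,\mathsf EL\le\mathsf Es(U)\le H(U)$. For each $\ell$, the masses of the cubes of side $2^\ell$ form a probability distribution. Gibbs' inequality, applied given $L$, therefore yields
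$$\mathsf Es(U)\ge2M\,\mathsf EL+H(U'|L).\tag{19}$$

Let $p(x)=\sum_{x'}\mu(x')\Pr(\lfloor Fx\rfloor=\lfloor Fx'\rfloor)$. Jensen's inequality over $F$ gives
$$H(V|F)\ge-\mathsf E\log p(U).\tag{20}$$
A collision forces every component of $F(x-x')$ to have modulus at most $\sqrt2$. In each row, condition on all entries except the one multiplying the largest coordinate of $x-x'$. The bounded density then shows that the collision probability is at most $c\|x-x'\|^{-2M}$ for $x'\ne x$.

If $\ell\ge0$ is least with $\|x-x'\|\le2^\ell$, then $x'\in Q^+_\ell(x)$ and the collision probability is at most $c2^{-2M\ell}$. Thus
$$p(x)\le c\sum_{\ell\ge0}2^{-2M\ell}\mu(Q^+_\ell(x)).\tag{21}$$

Define
$$\Gamma(x)=\sum_{\ell\ge0}\frac{\mu(Q^+_\ell(x))}{(\ell+1)^2\,\mu(Q_\ell(x))}\ \ge1 .$$
Summing over cubes shows that $\mathsf E[\mu(Q^+_\ell(U))/\mu(Q_\ell(U))]\le3^{4M}$. Hence $\mathsf E\Gamma(U)\le c$.

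In the sum in (21), the terms with $\ell\le s(x)$ contribute at most $m(x)(1+s(x))^2\Gamma(x)$. The remaining terms contribute at most $\sum_{\ell>s(x)}2^{-\ell}\le2m(x)$. Therefore
$$p(x)\le c\,m(x)(1+s(x))^2\Gamma(x).$$
Insert this into (20), apply Jensen's inequality to the last two factors, and use (19). ∎

*Proof of Lemma 1:* Let $\Pi_t=(S,V^{t-1},G^{t-1})$. The gains $G(t)$ are independent of $(U(t),\Pi_t)$. Define $L(t)$ by applying Lemma 3 to the conditional law of $U(t)$ given $\Pi_t$. Then $L(t)$ is a function of $(\Theta_1,\Theta_2,G^{t-1})$.

Put $\epsilon_t=2\log(1+H(U(t)))+c$. By concavity, $\sum_t\epsilon_t\lesssim0$. Averaging Lemma 3 over $\Pi_t$ gives $2M\,\mathsf EL(t)\le H(U(t))$ and
$$H(V(t)|\Pi_t,G(t))\ge H(U'(t)|L(t),\Pi_t)+2M\,\mathsf EL(t)-\epsilon_t.\tag{22}$$

A nonnegative integer variable with mean $\eta$ has entropy at most $\log(1+\eta)+\log e$. Hence $H(L(t))\le\epsilon_t$, which proves part 1. Also $H(U'(t))\le H(U(t))+\epsilon_t$, so $U'$ is a causal input.

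By the definition of truncation,
$$\|Y_U(t)-2^{L(t)}Y_{U'}(t)\|\le c\,2^{L(t)}(1+\|G(t)\|).$$
Counting lattice points gives
$$H(Y_{U'}(t)|Y_U(t),L(t),G(t))\le c,\tag{23}$$
$$H(Y_U(t)|Y_{U'}(t),L(t),G(t))\le2M\,\mathsf EL(t)+c.\tag{24}$$
Both bounds also hold for $Z_U$ and $Z_{U'}$. Part 3 follows from (23) and part 1.

Future gains are independent of the past and present, so $H(V|S,G)=\sum_tH(V(t)|\Pi_t,G(t))$. By (22),
$$2M\sum_t\mathsf EL(t)\lesssim H(V|S,G).$$
Together with (24) and part 1, this proves part 4.

Finally, write $T=(U'(t),L(t))$. The outputs of $U'$ at time $t$ are functions of $(T,G(t))$. Hence (22) and (24) give
$$\begin{aligned}
H(T|V(t),\Pi_t,G(t))&=H(T|\Pi_t,G(t))+H(V(t)|T,\Pi_t,G(t))-H(V(t)|\Pi_t,G(t))\\
&\le H(L(t))+\epsilon_t+c .
\end{aligned}$$
Summing over $t$ proves part 2. ∎

## References

[1] A. D. Wyner, "The wire-tap channel," *Bell Syst. Tech. J.*, vol. 54, 1975.

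[2] I. Csiszár and J. Körner, "Broadcast channels with confidential messages," *IEEE Trans. Inf. Theory*, vol. 24, 1978.

[3] R. Liu, I. Marić, P. Spasojević, and R. D. Yates, "Discrete memoryless interference and broadcast channels with confidential messages: Secrecy rate regions," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[4] E. Tekin and A. Yener, "The general Gaussian multiple-access and two-way wiretap channels: Achievable rates and cooperative jamming," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[5] J. Xie and S. Ulukus, "Secure degrees of freedom of one-hop wireless networks," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[6] Z. Wang, M. Xiao, M. Skoglund, and H. V. Poor, "Secure degrees of freedom of wireless X networks using artificial noise alignment," arXiv:1410.5009.

[7] M. A. Maddah-Ali and D. Tse, "Completely stale transmitter channel state information is still very useful," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

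[8] S. Yang, M. Kobayashi, P. Piantanida, and S. Shamai, "Secrecy degrees of freedom of MIMO broadcast channels with delayed CSIT," arXiv:1112.2306.

[9] S. Lashgari and A. S. Avestimehr, "Blind MIMOME wiretap channel with delayed CSIT," arXiv:1405.0521.

[10] A. Zaidi, Z. H. Awan, S. Shamai, and L. Vandendorpe, "Secure degrees of freedom of MIMO X-channels with output feedback and delayed CSIT," *IEEE Trans. Inf. Forensics Security*, vol. 8, 2013.

[11] S. Lashgari and A. S. Avestimehr, "Blind wiretap channel with delayed CSIT," in *Proc. IEEE ISIT*, 2014.

[12] T. Zhang and R. Wang, "Secure degrees-of-freedom of the MIMO X channel with delayed CSIT," *IEEE Wireless Commun. Lett.*, vol. 10, 2021.

[13] M. Seif, R. Tandon, and M. Li, "Secure retrospective interference alignment," arXiv:1801.03494.

[14] A. Ghasemi, A. S. Motahari, and A. K. Khandani, "On the degrees of freedom of X channel with delayed CSIT," in *Proc. IEEE ISIT*, 2011.

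[15] V. R. Cadambe and S. A. Jafar, "Interference alignment and degrees of freedom of the K-user interference channel," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[16] S. Lashgari, A. S. Avestimehr, and C. Suh, "Linear degrees of freedom of the X-channel with delayed CSIT," arXiv:1309.0799.

[17] A. G. Davoodi and S. A. Jafar, "Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[18] K. J. Falconer and J. D. Howroyd, "Packing dimensions of projections and dimension profiles," *Math. Proc. Cambridge Philos. Soc.*, vol. 121, 1997.

[19] J. Hou and G. Kramer, "Informational divergence approximations to product distributions," in *Proc. Canadian Workshop Inf. Theory*, 2013.
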